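\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P^{n}}
\newcommand{\Lm}{\Lambda}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hi}{\hat{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Integral resonance identities and multiplicity of closed geodesics on bumpy Finsler $\mathbb{R}P^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a bumpy Finsler metric on $\RP$, $n\ge3$, has finitely many prime closed geodesics. We show that every non-contractible closed geodesic has even Morse index, and that the contractible ones of each index parity satisfy a resonance identity of their own. It follows that every bumpy Finsler $\RP$ has either at least $2[\frac{n+1}{2}]$ prime closed geodesics, which is the optimal number, or at least four contractible ones in addition to the two non-contractible ones found by Liu and Xiao. In particular there are at least six when $n\ge5$, and Anosov's conjectured bound holds on bumpy $\RP$ for $n\le6$. No curvature or index condition is imposed.
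\end{abstract}

\section{Introduction}

This paper studies the number of closed geodesics of a bumpy Finsler metric on the real projective space. There are three ingredients. Smith theory at the prime $2$ compares the two components of the free loop space, and controls the non-contractible closed geodesics. Smith theory at the prime $3$, applied to each eigenspace of the antipodal map, then separates the contractible closed geodesics of even index from those of odd index. Finally, Kronecker's theorem limits what a single closed geodesic can contribute.

For a closed geodesic $c:S^1=\R/\Z\to M$ of a Finsler manifold $(M,F)$, put $c^m(t)=c(mt)$. We call $c$ \emph{prime} if it is not a proper iterate. Two prime closed geodesics are \emph{distinct} if they do not differ by a translation of the parameter. We write $i(c)$ for the Morse index and $\hi(c)=\lim i(c^m)/m$ for the mean index. The metric is \emph{bumpy} if no closed geodesic, prime or not, has $1$ as an eigenvalue of its linearized Poincar\'e map.

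Katok \cite{Kat} (see also \cite{Zil83}) found bumpy metrics on $S^n$ with exactly
$$K_n=2\left[\frac{n+1}{2}\right]$$
prime closed geodesics, and Anosov \cite{Ano} conjectured that this number is minimal. These metrics descend to $\RP$, where they have $K_n$ prime closed geodesics, all non-contractible. The conjecture was proved for $n=2$ by Bangert and Long \cite{BL}.

Liu and Xiao \cite{LX} proved that every bumpy Finsler $\RP$ has two distinct non-contractible closed geodesics. This was extended to compact space forms in \cite{LLX}, and recently to compact manifolds with fundamental group $\Z_2$ in \cite{DLiW}. Larger bounds on spheres and space forms, including the optimal one, have been obtained under conditions on the curvature or on the indices; see \cite{DLW}, \cite{GGM}, \cite{Liu}, \cite{LQ} and \cite{LW}. Without such conditions, two is the best bound for irreversible metrics on $\RP$ that we know of in the literature. The difficulty is that closed geodesics of small index and of opposite parities may cancel in the Morse inequalities.

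Our first theorem restricts this cancellation. An iterate $c^m$ of a prime closed geodesic is \emph{good} if $i(c^m)-i(c)$ is even. Either all iterates of $c$ are good, and we put $\rho(c)=2$, or exactly the odd ones are, and we put $\rho(c)=1$. For an integer $\delta$, read modulo $2$, let
\begin{align*}
\cC_\delta&=\{\text{contractible prime closed geodesics $c$ with $i(c)\equiv\delta$}\},\\
\cN_\delta&=\{\text{non-contractible prime closed geodesics $c$ with $i(c^2)\equiv\delta$}\}.
\end{align*}

\begin{theorem}\label{T1}
Let $n\ge3$, and let $F$ be a bumpy Finsler metric on $\RP$ with finitely many prime closed geodesics.

{\rm(i)} Every non-contractible closed geodesic has even Morse index.

{\rm(ii)} For each parity $\delta$, the number
\begin{equation}\label{res}
r_\delta=\sum_{c\in\cC_\delta}\frac{\rho(c)}{\hi(c)}
\end{equation}
is an integer. For every $j\ge n$ with $j\equiv\delta$, exactly $r_\delta$ good iterates of members of $\cC_\delta$ have index $j$.

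{\rm(iii)} We have
\begin{equation}\label{res2}
r_{n-1}-r_n=\sum_{c\in\cN_n}\frac1{\hi(c)},
\end{equation}
and the number of prime closed geodesics is at least
\begin{equation}\label{total}
K_n+\sum_{c\in\cC_n}\rho(c)\left(1-\frac1{\hi(c)}\right).
\end{equation}
\end{theorem}

From this we deduce the main result.

\begin{theorem}\label{T2}
Let $F$ be a bumpy Finsler metric on $\RP$, $n\ge3$. Let $q$ and $k$ be the numbers, possibly infinite, of its distinct non-contractible and contractible prime closed geodesics.

{\rm(a)} If $k\le1$, then $q\ge K_n$.

{\rm(b)} If $k\le3$, then $q+k\ge K_n$. The same bound holds for any $k$ if every contractible prime closed geodesic has mean index at least $1$.

{\rm(c)} In all cases, $q+k\ge\min\{K_n,6\}$.
\end{theorem}

\begin{remark}
For $n\ge7$ we do not prove the bound $q+k\ge K_n$ in general. The proof shows that a counterexample must have at least two contractible prime closed geodesics of each index parity, and that one of its contractible prime closed geodesics must have mean index less than $1$. Nor do we improve the bound $q\ge2$ of \cite{LX} when $k\ge4$.
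\end{remark}

Together with \cite{LX} for $n=2$ and Katok's examples, this determines the minimum in low dimensions.

\begin{corollary}
For $2\le n\le6$, the least number of prime closed geodesics of a bumpy Finsler metric on $\RP$ is exactly $2[\frac{n+1}2]$. For every $n\ge5$ it is at least six.
\end{corollary}

The use of Smith inequalities for filtered homology in multiplicity problems goes back to Shelukhin \cite{She}, and for Reeb flows to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. From the recent work on Riemannian closed geodesics begun in \cite{OAI} we take the device of rescaling an interval on which a bounded quantity is maximal, in the form given by Chen, Deng and Zhang \cite{CDZ}. Our Lemma \ref{mono} is a variant of their Proposition 2.2. Those papers rely on the reversal of loops, which is not available here. The boundedness that we need comes from \cite{HR} and \cite{SZ}. A mean index condition like that in (b), imposed on all orbits of a star-shaped hypersurface, appears in \cite{FZ}.

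Section 2 collects the Morse theory and proves Theorem \ref{T1}(i). Section 3 contains two lemmas on index sequences. Section 4 completes the proof of Theorem \ref{T1}, and Section 5 proves Theorem \ref{T2}.

We write $[a]$ and $\{a\}$ for the integral and fractional parts of $a$, and $\F_p$ for the field with $p$ elements. All congruences are modulo $2$. \emph{In Sections 2--4 we assume that $n\ge3$ and that $F$ is bumpy with finitely many prime closed geodesics.}

\section{Morse theory and non-contractible closed geodesics on $(\RP,F)$}

\subsection{Sublevel sets}

The space of $H^1$ loops in $\RP$ has two components, $\Lm=\Lm_e\sqcup\Lm_g$, consisting of the contractible and the non-contractible loops. The loop space $\hL$ of $S^n$ is a double cover of $\Lm_e$, and the deck transformation is induced by the antipodal map. We give $S^n$ the lifted metric, which is again bumpy with finitely many prime closed geodesics. Put
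$$L(\gamma)=\Big(\int_0^1F(\gamma,\dot\gamma)^2dt\Big)^{1/2},\qquad \Lm^t=\{L\le t\},$$
and define $\Lm_e^t$, $\Lm_g^t$, $\hL^t$ in the same way. The positive critical values of $L$ are the lengths of the closed geodesics. We call $t>0$ \emph{generic} if it is not a rational multiple of one of them. Let $w\in H^1(\Lm;\F_2)$ be the pull-back of the generator of $H^1(\RP;\F_2)$ under $\gamma\mapsto\gamma(0)$. Then $w^{n+1}=0$, and $w$ classifies the cover $\hL\to\Lm_e$.

We use the following standard facts (see \cite{Rad92}). Passing a critical level attaches the negative disc bundles of the critical circles on that level. For $c$ prime, the negative bundle over $S^1\cdot c^m$ is orientable exactly when $c^m$ is good. For a prime number $p$, the map $\gamma\mapsto\gamma^p$ identifies $\Lm^t$ with the fixed set of $\Z_p\subset S^1$ in $\Lm^{pt}$, and likewise for $\hL$. By approximation with geodesic polygons, regular sublevel sets have the $\Z_p$-homotopy type of finite $\Z_p$-complexes. Hence Smith's inequality and the localization theorem \cite{Bre} apply to them and to pairs of them.

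Bott's formula \cite{Bott} reads $i(c^m)=\sum_{z^m=1}I_c(z)$. The function $I_c$ on the unit circle takes non-negative integer values, satisfies $I_c(\bar z)=I_c(z)$, and is locally constant off the spectrum of the Poincar\'e map. In particular the parity of $i(c^m)$ depends only on that of $m$. Since the spectrum contains no root of unity, summing over the jumps of $I_c$ gives
\begin{equation}\label{bott}
i(c^m)=m\,\hi(c)-2\sum_{l=1}^{e}\Big(\{m\theta_l\}-\frac12\Big),\qquad |i(c^m)-m\,\hi(c)|\le n-1,
\end{equation}
where $0\le e\le n-1$ and the $\theta_l=\theta_l(c)$ are irrational.

\begin{lemma}\label{pos}
Every closed geodesic has positive mean index.
\end{lemma}

\begin{proof}
If $\hi(c)=0$, then all iterates of $c$ have index $0$ by Bott's formula. If $\hi(c)>0$, then $i(c^m)\to\infty$. So there are only finitely many critical circles of index $1$, and above some level the components of $\Lm^t$ no longer merge. Every circle of index $0$ creates a component, and $\Lm$ has two. Thus only finitely many circles have index $0$.
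\end{proof}

\begin{lemma}[\cite{SZ}, Theorem B(i); \cite{HR}, Theorem 1.1]\label{cited}
For every coefficient field there are constants $C,\vartheta>0$ such that, for all $j$ and $t$:

{\rm(a)} a class in $H_j(\hL^t)$ that vanishes in $H_j(\hL)$ vanishes in $H_j(\hL^{t+C})$;

{\rm(b)} the map $H_j(\hL^t)\to H_j(\hL)$ is zero for $t<\vartheta j-C$ and onto for $t>\vartheta j+C$.
\end{lemma}

Part (b) is the resonance theorem of Hingston and Rademacher, valid for every Finsler metric on $S^n$, $n\ge3$. Shelukhin and Zhang state (a) as a bound on the lengths of the finite bars of filtered symplectic homology. Their theorem covers every contact form defining the standard structure on $S^*S^n$, $n\ge3$, that has finitely many prime closed orbits, all of non-zero mean index. It applies here by Lemma \ref{pos} and the filtered isomorphism with loop space homology (\cite{AS}, \cite{GX}).

By (a), the kernel of $H_*(\hL^t)\to H_*(\hL)$ lies in the image of $H_{*+1}(\hL^{t+C},\hL^t)$. The number of critical circles between the levels $t$ and $t+C$ is bounded, so
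\begin{equation}\label{bounded}
\sup_t\ \dim\ker\big(H_*(\hL^t)\to H_*(\hL)\big)<\infty .
\end{equation}

\subsection{The indices of non-contractible closed geodesics}

In this subsection the coefficients are $\F_2$. For generic $t$ put
$$\kappa_e(t)=\dim\ker\big(H_*(\Lm_e^t)\to H_*(\Lm_e)\big),\qquad
\kappa_g(t)=\dim\ker\big(H_*(\Lm_g^t)\to H_*(\Lm_g)\big).$$

\begin{lemma}\label{ke}
The function $\kappa_e$ is bounded.
\end{lemma}

\begin{proof}
As for (\ref{bounded}), it suffices to prove Lemma \ref{cited}(a) for $\Lm_e$ with some constant. Let $Z^t$ denote either the space $\Lm_e^t$ or the pair $(\Lm_e,\Lm_e^t)$, and let $\widehat Z^t$ be its double cover. By Lemma \ref{cited}, the map $H_j(\widehat Z^t)\to H_j(\widehat Z^{t+C})$ is zero for $t<\vartheta j-C$ in the first case, and for $t>\vartheta j+C$ in the second.

By the Gysin sequence, a class of $Z^t$ annihilated by $w\,\cap$ comes from $\widehat Z^t$. Let $z\in H_j(Z^t)$. Since $w^{n+1}=0$, we can apply this in turn to $w^n\cap z$, $w^{n-1}\cap z,\dots,z$, raising the level by $C$ each time. Put $D=(n+2)C+n\vartheta$. We find that $H_j(Z^t)\to H_j(Z^{t+D})$ is zero for $t<\vartheta j-D$ in the first case, and for $t>\vartheta j+C$ in the second.

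Now let $z\in H_j(\Lm_e^t)$ vanish in $\Lm_e$. If $t<\vartheta j-D$, it vanishes at level $t+D$. Otherwise $t'=t+D+\vartheta+2C$ exceeds $\vartheta(j+1)+C$. At level $t'$ the class $z$ is the boundary of an element of $H_{j+1}(\Lm_e,\Lm_e^{t'})$, so it vanishes at level $t'+D$.
\end{proof}

The next inequality uses the fact that the square of every loop in $\RP$ is contractible.

\begin{lemma}\label{double}
For generic $t$ we have $\kappa_e(2t)\ge\kappa_e(t)+\kappa_g(t)$.
\end{lemma}

\begin{proof}
Write $b$ for the total Betti number. Consider the round metric on $\RP$ of curvature $1$. Its critical manifolds are the constant loops and, for each $m\ge1$, a copy of the unit tangent bundle $U$ at level $m\pi$, of index $(m-1)(n-1)$. Its energy is perfect over $\F_2$ by \cite{Zil77}. (The concatenations of $m$ prime closed geodesics with a common base point form a completing manifold for the $m$-th copy of $U$.)

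Take $T\in(m\pi,(m+1)\pi)$. Let $Y\subset\Lm$ be the round sublevel set at level $T$, and let $Y'\subset\Lm_e$ be the round sublevel set at level $2T$. Then
$$b(Y')=b(\RP)+m\,b(U)=b(Y).$$
Put $X=\Lm^t$ and $X'=\Lm_e^{2t}$. For $T$ large we have $X\subset Y$ and $X'\subset Y'$, and every class of $X$ or $X'$ that vanishes in $\Lm$ already vanishes in $Y$ or $Y'$. The exact sequences of the two pairs then give
\begin{align*}
2\kappa_e(t)+2\kappa_g(t)&=b(X)+b(Y,X)-b(Y),\\
2\kappa_e(2t)&=b(X')+b(Y',X')-b(Y').
\end{align*}
The fixed sets of $\Z_2$ in $X'$ and $Y'$ are copies of $X$ and $Y$. By Smith's inequality, $b(X')\ge b(X)$ and $b(Y',X')\ge b(Y,X)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(i)]
By Lemma \ref{ke}, $\kappa_e$ attains its maximum at all generic points of some open interval $I$. By Lemma \ref{double}, for every $\nu\ge0$ and every generic $t\in2^\nu I$, the number $\kappa_e(t)$ is maximal and $\kappa_g(t)=0$. For these $t$ the restriction $H^*(\Lm_g)\to H^*(\Lm_g^t)$ is onto.

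Let $X\subset\Lm_g$ be $S^1$-invariant. The loops in $X$ are non-contractible, so $w$ is non-zero on each fibre of the circle bundle $X\times ES^1\to X\times_{S^1}ES^1$. Hence integration along the fibre, $H^{*+1}(X)\to H^*_{S^1}(X)$, is onto. By naturality,
\begin{equation}\label{onto}
H^*_{S^1}(\Lm_g)\to H^*_{S^1}(\Lm_g^t)\quad\text{is onto for generic } t\in2^\nu I .
\end{equation}
Moreover $H^*_{S^1}(\Lm_g)$ vanishes in odd degrees. Indeed, the round critical manifolds in $\Lm_g$ have even index, and $S^1$ acts on each of them with constant isotropy of odd order and with quotient a complex quadric.

Let $c$ be a non-contractible closed geodesic. For large $\nu$ there are generic $a<b$ in $2^\nu I$ and an odd $m$ such that $L(c^m)$ is the only critical value in $(a,b)$. By (\ref{onto}), the group $H^*_{S^1}(\Lm_g^b,\Lm_g^a)$ injects into $H^*_{S^1}(\Lm_g^b)$, and the latter vanishes in odd degrees. The former is non-zero in degree $i(c^m)$. Thus $i(c)\equiv i(c^m)\equiv0$.
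\end{proof}

\section{Index iteration and systems of irrational numbers}

Fix a parity $\delta$ and a subset $S\subset\cC_\delta$. For $j\equiv\delta$, let $G_S(j)$ be the number of good iterates of members of $S$ that have index $j$. The first lemma is a form of the common index jump argument (cf.\ \cite{DLW}).

\begin{lemma}\label{recur}
If $G_S$ is constant on arbitrarily long progressions of difference $2$, then it is constant on $\{j\ge n\mid j\equiv\delta\}$.
\end{lemma}

\begin{proof}
For $m\in\Z\setminus\{0\}$ let $i_c(m)$ be the right side of the equation in (\ref{bott}). It is odd in $m$, so $i_c(m)\le0$ for $m<0$. Fix $j\ge n$ with $j\equiv\delta$, and choose $B$ with $B\,\hi(c)>j+2n+2$ for all $c\in S$.

Let $\eta>0$ be small. Let $d$ be a large even integer such that all the numbers $d/(2\hi(c))$ and $d\,\theta_l(c)/\hi(c)$, $c\in S$, are within $\eta$ of integers. Such $d$ are return times of a torus rotation, so they occur with bounded gaps. Let $m_c$ be the even integer nearest to $d/\hi(c)$. Then $m_c\hi(c)-d$ and the distances from $m_c\theta_l(c)$ to $\Z$ are $O(\eta)$. Indices are integers, so for small $\eta$ formula (\ref{bott}) gives
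$$i(c^{m_c+m})=d+i_c(m)\quad(0<|m|\le B),\qquad |i(c^{m_c})-d|\le n-1 .$$
Also $i(c^{m_c+m})-d$ exceeds $j+2$ for $m>B$, and is negative for $m<-B$. As $m_c$ is even, it follows that $G_S(d+j)=G_S(j)$ and $G_S(d+j+2)=G_S(j+2)$. By hypothesis $d$ can be chosen so that the two left sides are equal.
\end{proof}

The second lemma rests on the idea of Sections 4 and 5 of \cite{LX}: one makes the index of one iterate jump while those of its neighbours stay fixed.

\begin{lemma}\label{single}
If $S=\{c\}$ and $G_S(j)=r$ for all large $j\equiv\delta$, then $r=1$.
\end{lemma}

\begin{proof}
Clearly $r\ge1$. Put $\theta=(\theta_1,\dots,\theta_e)\in(\R/\Z)^e$ and $D(x)=\sum_l(\{x_l\}-\frac12)$. It suffices to show that $D(m\theta)=0$ whenever $c^m$ is good, since the good iterates then have distinct indices $m\,\hi(c)$. Suppose that $c^{m_0}$ is good and $D(m_0\theta)\ne0$.

Let $H$ be the closure of $\Z\theta$, and $H_0$ its identity component. Each $\theta_l$ is irrational, so no coordinate vanishes identically on $H_0$. Hence there is $v\in\Z^e$ tangent to $H_0$ with all $v_l\neq0$. The function $f(s)=D(m_0\theta+sv)$ is periodic and has mean zero. It has the constant slope $\sum v_l$ off a discrete set, and it is continuous and non-zero at $s=0$. So it has a non-zero integer jump at some $s_*$. Put $x=m_0\theta+s_*v\in H$. Then $x_l=0$ for some $l$.

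We claim that no coordinate of $x+m\theta$ vanishes when $m\ne0$. Suppose that $x_h+m\theta_h=0$. Eliminating $s_*$ gives $a\theta_l=b\theta_h$ in $\R/\Z$, where $a=v_hm_0$ and $b=v_l(m_0+m)$. Here $a\ne0$, and therefore $b\ne0$. The same relation holds at every point of $H$, so $bx_h=ax_l=0$. Then $bm\theta_h=0$ in $\R/\Z$, which is impossible. This proves the claim, so $D$ is continuous at $x+m\theta$ for all $m\neq0$.

Fix $B\ge2$ with $B\,\hi(c)>2n$. By Kronecker's theorem, each point of $m_0\theta+H_0$ is a limit of points $m\theta$ with $m\to\infty$ and $m\equiv m_0$. Take $\eta>0$ small, and then large integers $m_\pm\equiv m_0$ with $m_\pm\theta$ sufficiently close to $x\pm\eta v$. By (\ref{bott}), the integer $d$ nearest to $(m_+-m_-)\hi(c)$ satisfies
$$i(c^{m_++m})=i(c^{m_-+m})+d\quad(0<|m|\le B),\qquad i(c^{m_+})\ne i(c^{m_-})+d .$$
It is even because $m_+\equiv m_-$. Let $j=i(c^{m_-})$. An iterate $c^m$ of index $j$ has $|m-m_-|\le B$, and one of index $j+d$ has $|m-m_+|\le B$. Thus $G_S(j+d)=G_S(j)-1$. Both $j$ and $j+d$ are large, so this is a contradiction.
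\end{proof}

\section{Resonance identities of contractible closed geodesics}

\subsection{The two eigenspaces}

Suppose that $2$ is invertible in the coefficient ring. The antipodal map splits the ordinary and the $S^1$-equivariant cohomology of each pair $(\hL^b,\hL^a)$ into two eigenspaces. For a parity $\ep$, we call the eigenspace for $(-1)^\ep$ the \emph{$\ep$-sector}. It is the cohomology of $(\Lm_e^b,\Lm_e^a)$ with coefficients in a local system of rank one.

Let $x=S^1\cdot c^m\subset\Lm_e$ be a critical circle, with $c$ prime. The monodromy of this local system along $x$ is $1$ if $c$ is contractible, and $(-1)^\ep$ otherwise. We call $x$ \emph{visible} in the $\ep$-sector if this monodromy equals $(-1)^{i(c^m)-i(c)}$. By the Thom isomorphism, an invisible circle contributes nothing to the sector. A visible circle contributes two generators $\alpha_x$ and $\beta_x$, of degrees $i(x)$ and $i(x)+1$, to ordinary cohomology. To rational equivariant cohomology it contributes one generator, of degree $i(x)$.

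By Theorem \ref{T1}(i), the circles visible in the $\ep$-sector are as follows:
\begin{equation}\label{visible}
\begin{array}{ll}
\text{index}\equiv\ep:&\text{the good iterates from $\cC_\ep$ and the even iterates from $\cN_\ep$};\\[2pt]
\text{index}\equiv\ep+1:&\text{the good iterates from $\cC_{\ep+1}$}.
\end{array}
\end{equation}
The absence of non-contractible prime closed geodesics from the second line is the essential point.

\begin{lemma}\label{top}
For $\ep\equiv n$, the $\ep$-sector of $(\hL,\hL^0)$ vanishes. For $j\equiv n-1$, the forgetful map $H^j_{S^1}(\hL,\hL^0;\F_3)\to H^j(\hL,\hL^0;\F_3)$ is onto.
\end{lemma}

\begin{proof}
The statements do not involve $F$, so we may compute with a bumpy Katok metric. Its closed geodesics on $S^n$ are great circles, and all of them have index $\equiv n-1$ (see \cite{Zil83}). Hence all its prime closed geodesics on $\RP$ lie in $\cN_{n-1}$, and (\ref{visible}) gives the first statement.

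With coefficients in $\Z[\frac12]$, each critical circle in $\hL$ contributes to equivariant cohomology a copy of $H^*(B\Z_m)$, for some $m$, shifted by its index. So $H^*_{S^1}(\hL,\hL^0;\Z[\frac12])$ lies in degrees $\equiv n-1$. By the Gysin sequence, the forgetful map over $\Z[\frac12]$ is onto in these degrees. The integral homology of $(\hL,\hL^0)$ has no odd torsion \cite{Zil77}, so the map is also onto over $\F_3$.
\end{proof}

\subsection{Threefold iteration}

Fix $\ep$ and use coefficients $\F_3$. For $t$ generic or $t=\infty$, let $B(t)$ and $A(t)$ be the $\ep$-sectors of $H^*(\hL^t,\hL^0)$ and $H^*_{S^1}(\hL^t,\hL^0)$. A superscript $\ep$ or $\ep+1$ selects the degrees of that parity. The space $A(t)$ is a module over $H^*(BS^1)=\F_3[u]$. Put
$$V(t)={\rm im}\big(B^\ep(\infty)\to B^\ep(t)\big),\qquad W(t)={\rm im}\big(A^\ep(\infty)\to A^\ep(t)\big),$$
$$R(t)=B^\ep(t)/V(t),\qquad T(t)=\dim R(t).$$
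By Lemma \ref{top}, the forgetful map sends $W(t)$ onto $V(t)$, for either value of $\ep$. Since $\hL^0$ is a retract of $\hL$, the function $T$ is bounded by (\ref{bounded}).

For any pair $Z$ of $S^1$-spaces we have $H^*_{\Z_3}(Z)=H^*_{S^1}(Z)\oplus sH^*_{S^1}(Z)$, where $s$ generates $H^1(B\Z_3)$. If $\Z_3$ acts trivially on $Z$, dividing by the multiples of $s$ gives a natural isomorphism $H^*_{S^1}(Z)\cong H^*(Z)[u]$. Restriction to the fixed set of $\Z_3$ therefore defines a natural map of graded $\F_3[u]$-modules
$$\lambda:A(3t)\to B(t)[u].$$
For finite generic $t$ it becomes an isomorphism when $u$ is inverted (see \cite[\S\S2.2--2.3]{CDZ} for details). By naturality $\lambda$ maps $W(3t)$ into $V(t)[u]$, so it induces
$$\bar\lambda:A(3t)/W(3t)\to\big(B(t)/V(t)\big)[u].$$

\begin{lemma}[cf.\ \cite{CDZ}, Proposition 2.2]\label{mono}
For generic $t$ we have $T(3t)\ge T(t)$. If equality holds, then $\bar\lambda$ is injective.
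\end{lemma}

\begin{proof}
Write $A=A(3t)$ and $\bar A=A/W(3t)$. These modules are finitely generated, since $A/uA$ embeds in $B(3t)$. The Gysin sequence gives
$$0\to A^\ep/uA^\ep\to B^\ep(3t)\to\ker\big(u|A^{\ep+1}\big)\to0 .$$
Dividing by the image $V(3t)$ of $W(3t)$, we obtain
$$T(3t)=\dim\bar A^\ep/u\bar A^\ep+\dim\ker\big(u|\bar A^{\ep+1}\big)={\rm rank}\,\bar A^\ep+\tau,$$
where $\tau$ is the number of cyclic torsion summands of $\bar A$. After $u$ is inverted, $\bar\lambda$ is onto in parity $\ep$ and bijective in parity $\ep+1$. In particular ${\rm rank}\,\bar A^\ep\ge T(t)$, which proves the inequality. In the case of equality, $\bar A$ is torsion-free and $\bar\lambda$ becomes bijective when $u$ is inverted.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(ii)]
Take $\ep=\delta+1$. Choose an interval $I=[a,b]$, with generic end points $a<b$ and without critical values, on which $T$ is maximal. By Lemma \ref{mono}, $T$ is maximal at every generic point of $3^\nu I$ for $\nu\ge0$. Also $\bar\lambda$ is injective on $A(t)/W(t)$ for generic $t\in3^\nu I$, $\nu\ge1$.

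For a critical value $t\in3^\nu I$, choose generic $t_-<t<t_+$ in $3^\nu I$ with no other critical value between them. The $\ep$-sector $E$ of $H^*(\hL^{t_+},\hL^{t_-})$ has the basis $\{\alpha_x,\beta_x\}$, where $x$ runs over the visible circles at level $t$.

\medskip\noindent{\bf Claim 1.} \emph{The image of each $\alpha_x$ in $B(t_+)$ lies in $V(t_+)$. In particular it is zero if $i(x)\equiv\ep+1$.}

\smallskip
We use induction on $\nu$. For $\nu=0$ there are no critical values. Let $\nu\ge1$. The class $\alpha_x$ lifts to the equivariant Thom class $a_x$ of the circle $x$. If $x$ does not consist of threefold iterates, then $a_x$ restricts to zero on the fixed pair $(\hL^{t_+/3},\hL^{t_-/3})$. Otherwise $x=y^3$ for a visible circle $y$ at level $t/3$, and $i(y)\equiv i(x)$. The restriction of $a_x$ then lies in the summand belonging to $y$, so by parity it lies in $\F_3[u]\,\alpha_y$. By the induction hypothesis, in both cases the image of $a_x$ in $A(t_+)/W(t_+)$ is killed by $\bar\lambda$. That image is therefore zero, and the claim follows.

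\medskip\noindent{\bf Claim 2.} \emph{Let $P_t(z)$ be the Poincar\'e polynomial of $R(t)$. Then
$$P_{t_+}(z)-P_{t_-}(z)=\sum_y\big(z^{i(y)+1}-z^{i(y)-1}\big),$$
where $y$ runs over the visible circles at level $t$ with $i(y)\equiv\ep+1$.}

\smallskip
Let $h$ be the number of these circles. Consider the restriction $R(t_+)\to R(t_-)$, and note that $V(t_+)$ maps onto $V(t_-)$. By the exact sequence of the triple, the kernel is the image of $E^\ep$. By Claim 1 it is spanned by the images of the $h$ classes $\beta_y$. The coboundary map identifies the cokernel with $\ker(E^{\ep+1}\to B(t_+))$, raising degrees by one. By Claim 1 this space contains the $h$ independent classes $\alpha_y$. Since $T(t_+)=T(t_-)$, the kernel and the cokernel have the same dimension. So the $\beta_y$ and the $\alpha_y$ give bases of them, which proves the claim.

\medskip
Let $G_\nu(j)$ count the good iterates of members of $\cC_\delta$ that have index $j$ and length in $3^\nu I$. Summing Claim 2 and using (\ref{visible}), we get
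$$(z-z^{-1})\sum_jG_\nu(j)z^j=P_{3^\nu b}(z)-P_{3^\nu a}(z).$$
Hence $G_\nu(j)\ne G_\nu(j+2)$ for at most $2\max T$ values of $j$.

For $\sigma>0$ put $S_\sigma=\{c\in\cC_\delta\mid\hi(c)=\sigma L(c)\}$. We may assume that $I$ was chosen so short that the intervals $\sigma I$ with $S_\sigma\neq\emptyset$ are pairwise disjoint. For such a $\sigma$ and large $\nu$, (\ref{bott}) shows that
$$G_\nu(j)=G_{S_\sigma}(j)\quad\text{whenever}\quad 3^\nu\sigma a+n<j<3^\nu\sigma b-n,\quad j\equiv\delta .$$
So $G_{S_\sigma}$ is constant on arbitrarily long progressions of difference $2$. By Lemma \ref{recur} it is constant for $j\ge n$, and then so is $G_{\cC_\delta}=\sum_\sigma G_{S_\sigma}$.

Finally, a prime closed geodesic $c$ has $\rho(c)J/(2\hi(c))+O(1)$ good iterates of index at most $J$. The constant value of $G_{\cC_\delta}$ is therefore the number $r_\delta$ in (\ref{res}).
\end{proof}

\subsection{The constant term of the Morse series}

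\begin{proof}[\bf Proof of Theorem \ref{T1}(iii)]
We use rational coefficients. Let $M_\ep(z)=\sum z^{i(x)}$, summed over the circles visible in the $\ep$-sector. Let $\Pi_\ep(z)$ be the equivariant Poincar\'e series of the $\ep$-sector of $(\hL,\hL^0)$. By Lemma \ref{top} and the known series for the sphere (see \cite{Rad89}),
$$\Pi_n(z)=0,\qquad \Pi_{n-1}(z)=z^{n-1}\left(\frac1{1-z^2}+\frac{z^N}{1-z^N}\right),$$
where $N=n-1$ for odd $n$ and $N=2n-2$ for even $n$. As $s\to0^+$ this gives
\begin{equation}\label{betti}
\Pi_{n-1}(e^{-s})=\Big(\frac12+\frac1N\Big)\frac1s-\frac{K_n}2+o(1).
\end{equation}

The Morse inequalities say that $M_\ep(z)-\Pi_\ep(z)=(1+z)\sum_jQ_jz^j$ with all $Q_j\ge0$. By (\ref{visible}) and part (ii), we have $Q_j+Q_{j-1}\le r_{\ep+1}$ for $j\ge n$ with $j\equiv\ep+1$. So $0\le Q_j\le r_{\ep+1}$ for all $j\ge n$. Put $z=-e^{-s}$. In $(1-e^{-s})\sum(-1)^jQ_je^{-sj}$, the terms of each sign add up to at most $r_{\ep+1}/2+o(1)$ in absolute value. Hence
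\begin{equation}\label{morse}
\limsup_{s\to0^+}\big|(-1)^\ep M_\ep(-e^{-s})-\Pi_\ep(e^{-s})\big|\le\frac{r_{\ep+1}}2 .
\end{equation}

By (\ref{bott}) and equidistribution, the bounded sequence $i(c^m)-m\,\hi(c)$ has mean zero along every arithmetic progression. So replacing $i(c^m)$ by $m\,\hi(c)$ in the following sums changes them by $o(1)$, and we get
\begin{equation}\label{abel}
\sum_{m\ \rm odd}e^{-s\,i(c^m)}=\frac1{2s\,\hi(c)}+o(1),\qquad
\sum_{m\ \rm even}e^{-s\,i(c^m)}=\frac1{2s\,\hi(c)}-\frac12+o(1),
\end{equation}
where $m\ge1$ in both sums.

First take $\ep\equiv n$. By (\ref{morse}), the coefficient of $1/s$ in $M_\ep(-e^{-s})$ vanishes. By (\ref{visible}) and (\ref{abel}) this says
$$\frac{r_n}2+\sum_{c\in\cN_n}\frac1{2\hi(c)}-\frac{r_{n-1}}2=0,$$
which is (\ref{res2}).

Next take $\ep\equiv n-1$. Let $k'_\delta$ be the number of $c\in\cC_\delta$ with $\rho(c)=2$. The constant term of $(-1)^\ep M_\ep(-e^{-s})$ is $-\frac12(\#\cN_{n-1}+k'_{n-1}-k'_n)$. The poles cancel by (\ref{morse}), and comparison with (\ref{betti}) gives
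\begin{equation}\label{count}
\big|\#\cN_{n-1}+k'_{n-1}-k'_n-K_n\big|\le r_n .
\end{equation}
The number of prime closed geodesics is therefore at least
$$\#\cN_{n-1}+k'_{n-1}+\#\cC_n\ \ge\ K_n-r_n+k'_n+\#\cC_n .$$
Since $k'_n+\#\cC_n=\sum_{c\in\cC_n}\rho(c)$, the right side is (\ref{total}).
\end{proof}

\section{Proof of Theorem \ref{T2}}

All three statements are clear if $q+k=\infty$. So we assume that $q+k$ is finite, and Theorem \ref{T1} applies. By (\ref{res2}) we have $r_n\le r_{n-1}$.

\medskip\noindent{\bf (a)} Let $k\le1$. If $\cC_n$ were non-empty, then $\cC_{n-1}$ would be empty, and $r_n>0=r_{n-1}$. So $\cC_n=\emptyset$, and (\ref{count}) becomes
$$\#\cN_{n-1}+k'_{n-1}=K_n .$$
If $k=0$, this gives $q\ge K_n$. If $k=1$, it gives $\#\cN_{n-1}\ge K_n-1$. In that case $r_{n-1}>0=r_n$, so $\cN_n\ne\emptyset$ by (\ref{res2}), and again $q\ge K_n$.

\medskip\noindent{\bf (b)} By (\ref{total}), we have $q+k\ge K_n$ as soon as $\hi(c)\ge1$ for all $c\in\cC_n$. This proves the second assertion. Now let $k\le3$. Then $\#\cC_\delta\le1$ for some $\delta$. By Theorem \ref{T1}(ii) and Lemma \ref{single}, $r_\delta\le1$. Since $r_n\le r_{n-1}$, we get $r_n\le1$ for either value of $\delta$. By (\ref{res}), $\hi(c)\ge\rho(c)\ge1$ for all $c\in\cC_n$, as required.

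\medskip\noindent{\bf (c)} If $k\le3$, apply (b). If $k\ge4$, then $q+k\ge6$, because $q\ge2$ by \cite[Corollary 1.1]{LX}. \qed

\begin{remark}
Lemma \ref{single} has no analogue for two index sequences, and this is why the argument stops at six. Given an integer $r\ge1$, take positive irrational numbers with $1/\theta+1/\theta'=r$. The sequences $2[m\theta]+1$ and $2[m\theta']+1$ have the form (\ref{bott}), and together they take each odd value greater than $1$ exactly $r$ times.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbondandolo, M. Schwarz, On the Floer homology of cotangent bundles, Comm. Pure Appl. Math. 59 (2006), 254--316; corrigendum, 67 (2014).

\bibitem{Ano} D. V. Anosov, Geodesics in Finsler geometry, Proc. ICM (Vancouver, 1974), vol. 2, 293--297.

\bibitem{BL} V. Bangert, Y. Long, The existence of two closed geodesics on every Finsler 2-sphere, Math. Ann. 346 (2010), 335--366.

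\bibitem{Bott} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem{Bre} G. E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.

\bibitem{CDZ} Z. Chen, S. Deng, H. Zhang, Infinitely many closed geodesics on manifolds with finite fundamental group, arXiv:2612.19995.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg, B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures, preprint, 2024.

\bibitem{DLiW} H. Duan, H. Liu, W. Wang, The second closed geodesic on Finsler manifolds with $\Z_2$ fundamental group, arXiv:2610.25253.

\bibitem{DLW} H. Duan, Y. Long, W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{FZ} Z. Fan, Z. Zhao, Multiple closed characteristics on compact star-shaped hypersurfaces under mean index conditions, arXiv:2611.30783.

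\bibitem{GGM} V. L. Ginzburg, B. Z. G\"urel, L. Macarini, Multiplicity of closed Reeb orbits on prequantization bundles, Israel J. Math. 228 (2018), 407--453.

\bibitem{GX} W. Gong, J. Xue, Floer homology in the cotangent bundle of a closed Finsler manifold and noncontractible periodic orbits, Nonlinearity 33 (2020).

\bibitem{HR} N. Hingston, H.-B. Rademacher, Resonance for loop homology of spheres, J. Differential Geom. 93 (2013), 133--174.

\bibitem{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 539--576.

\bibitem{Liu} H. Liu, The optimal lower bound estimation of the number of closed geodesics on Finsler compact space form $S^{2n+1}/\Gamma$, arXiv:1712.07000.

\bibitem{LLX} H. Liu, Y. Long, Y. Xiao, The existence of two non-contractible closed geodesics on every bumpy Finsler compact space form, arXiv:1708.00857.

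\bibitem{LQ} H. Liu, L. Qi, Multiplicity of closed geodesics on odd-dimensional bumpy Finsler compact space form, arXiv:2610.27685.

\bibitem{LW} H. Liu, Y. Wang, Multiplicity of non-contractible closed geodesics on Finsler compact space forms, arXiv:2202.10004.

\bibitem{LX} H. Liu, Y. Xiao, Resonance identity and multiplicity of non-contractible closed geodesics on Finsler $\RP$, Adv. Math. 318 (2017), 158--190.

\bibitem{OAI} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere, preprint, 2026, github.com/openai/math.

\bibitem{Rad89} H.-B. Rademacher, On the average indices of closed geodesics, J. Differential Geom. 29 (1989), 65--83.

\bibitem{Rad92} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische, Bonner Math. Schriften 229, 1992.

\bibitem{She} E. Shelukhin, On the Hofer--Zehnder conjecture, Ann. of Math. 195 (2022), 775--839.

\bibitem{SZ} E. Shelukhin, J. Zhang, Hyperbolic to infinitely many geodesics on spheres, arXiv:2612.21428.

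\bibitem{Zil77} W. Ziller, The free loop space of globally symmetric spaces, Invent. Math. 41 (1977), 1--22.

\bibitem{Zil83} W. Ziller, Geometry of the Katok examples, Ergodic Theory Dynam. Systems 3 (1983), 135--157.

\end{thebibliography}
\end{document}
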